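\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\core}{\mathcal C}
\newcommand{\g}{\sqrt\alpha}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\mren}{m_{\rm ren}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Infrared renormalization and convexity]
{Infrared mass renormalization in non-relativistic QED via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Chen's theorem on the renormalized
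electron mass in non-relativistic QED. For a spin-$\frac12$ electron with total
momentum $|p|<\frac13$, and for all $\alpha$ below a threshold independent of the
infrared regularization $\sigma$, the ground state energy is a doubly degenerate
eigenvalue when $\sigma>0$, and $1<\mren(p,\sigma)<1+c_0\alpha$. The renormalized
mass is jointly continuous in $(p,\sigma)$ down to $\sigma=0$.
We give the photons of momentum less than $\mu$ the energy $\mu$, and differentiate
the ground state energy in $\mu$. The main observation is that convexity of the
mass shell at mass $4\mu$ yields an operator bound on the velocity of the electron
at mass $\mu$, which in turn propagates the convexity.
The proof uses the variational principle, the pull-through formula, and second
order perturbation theory for an isolated eigenvalue.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

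The purpose of this paper is to give an elementary proof of the theorem of T.~Chen
\cite{ch} on infrared mass renormalization in non-relativistic Quantum
Electrodynamics (QED).

The system is one electron of spin $\frac12$, minimally coupled to the quantized
radiation field. The interaction has a fixed ultraviolet cutoff, and is damped for
photon momenta below $\sigma$. Let $E(p,\sigma)$ be the lowest energy at total
momentum $p$, and let
\begin{equation}\label{eq:mren}
  \mren(p,\sigma):=\big(\partial_{|p|}^2E(p,\sigma)\big)^{-1}
\end{equation}
be the \emph{renormalized mass}. The theorem concerns $|p|<\frac13$ and values
$\alpha<\alpha_0$ of the finestructure constant. It says that $E(p,\sigma)$ is a
doubly degenerate eigenvalue if $\sigma>0$, that
\[
  1<\mren(p,\sigma)<1+c_0\alpha ,
\]
and that the renormalized mass survives the limit $\sigma\searrow0$. The difficulty
is to make $\alpha_0$ and $c_0$ \emph{independent} of $\sigma$. There is no gap
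above $E(p,\sigma)$, and for $p\neq0$ the ground state leaves Fock space as
$\sigma\searrow0$, see \cite{chfr}.

The proof in \cite{ch} extends the isospectral renormalization group analysis of
\cite{bcfs} to a strictly marginal interaction. Fr\"ohlich and Pizzo \cite{frpi}
found a much shorter approach, written for a spinless electron and a sharp infrared
cutoff. They show that $\partial^2_{|p|}E$ has a H\"older continuous limit as the
cutoff is removed. Their proof rests on iterative analytic perturbation theory
\cite{pi}, on the ground states constructed in \cite{cfp}, and on convergence rates
for these states after a Bogoliubov transformation. K\"onenberg and Matte
\cite{koma} streamlined this scheme and included the spin, in the semi-relativistic
model. To our knowledge, these are the simplest proofs of such results so far. For
the Nelson model, the mass shell is known to be analytic at small coupling
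\cite{abha}.

Our argument runs as follows. We replace the photon energy $|k|$ by
$\max\{|k|,\mu\}$, and write $H_\mu$ and $E_\mu$ for the resulting Hamiltonian and
its ground state energy. A comparison of $H_\mu$ with $H_{2\mu}$ shows that $H_\mu$
has a gap of order $\mu$. Moreover,
\[
  \partial_\mu E_\mu(p)=\nu_\mu(p),
\]
where $\nu_\mu$ is the expected number of photons with $|k|<\mu$ in the ground
state. It therefore suffices to bound $\nabla_p^2\nu_\mu$ by an integrable function
of $\mu$. Suppose that $E_{4\mu}$ is convex near $p$. Then the trivial inequality
$H_\mu(p+q)\ge E_\mu(p+q)$, for $|q|=\sqrt\mu$, shows that the velocity of the
electron is constant up to $O(\sqrt\mu)$ on states of excitation energy $O(\mu)$.
As a result, each derivative in $p$ costs only $\mu^{-1/2}$, although the gap is of
order $\mu$. The same bound shows that $\nu_\mu$ is constant up to
$O(\alpha\sqrt\mu)$ at this scale. Together, these facts give
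$\nabla_p^2\nu_\mu=O(\alpha\mu^{-1/2})$. This is integrable, so $E_\mu$ is again
convex.

The main differences from \cite{frpi,koma} are these.
{\em(1)} The Hamiltonian is never conjugated by a dressing transformation, and the
Fock space is not decomposed into momentum shells.
{\em(2)} The bounds on the mass do not require the convergence of ground states, or
any comparison of eigenvectors or resolvents at different scales.
{\em(3)} The induction hypothesis is the convexity of a real function, so it
carries no constants from one scale to the next.

Several ingredients are borrowed. The use of the pull-through formula in this
setting goes back to Fr\"ohlich \cite{fr}. Changing the dispersion law of only the
soft photons is a device of \cite{fgs}, and a continuous flow in an infrared
parameter is used in \cite{bako}. Passing a gap from one scale to the next is
Pizzo's idea \cite{pi}, and the use of a photon number bound to limit the
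degeneracy appears in \cite{hisp}. The Kramers symmetry is taken from \cite{lms}.
The function $f$ in Section~\ref{ssec:soft} is a version of the coherent amplitude
of \cite{fr,chfr}. Information on second derivatives of the mass shell is used to
obtain infrared bounds, for almost every $p$, in \cite{hasi,hhs}. The commutator
behind Lemma~\ref{lem:strict} also underlies the lower bound of \cite{fu} on the
mass at $p=0$. We have not found the feedback between convexity and the velocity
bound in the literature. No infrared estimate from any of these works is assumed.

\subsubsection*{Notations}
The speed of light, Planck's constant and the bare mass are set to $1$.
Positive constants $C,c$ may change from line to line, and depend only on the
ultraviolet cutoff function $\kappa_0$ below. In particular, they do not depend on
$\alpha$, $\sigma$, $\mu$ or $p$. Throughout, $\alpha$ is assumed smaller than
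finitely many such constants. The letter $n$ denotes a unit vector in $\R^3$, and
$\partial_n=n\cdot\nabla_p$. Inequalities between operators are meant in the sense
of quadratic forms.

\section{Definition of the Model}

The fiber Hilbert space is $\HH=\C^2\otimes\mathfrak F$, where $\mathfrak F$ is the
symmetric Fock space over $L^2(\R^3\times\{+,-\})$, with vacuum $\Omega$. We write
$K=(k,\lambda)$ and $\int dK=\sum_\lambda\int d^3k$. The creation and annihilation
operators satisfy $[a(K),a^*(K')]=\delta(K-K')$, and
\[
  H_f=\int dK\,|k|\,a^*(K)a(K),\qquad P_f=\int dK\,k\,a^*(K)a(K).
\]
Fix a bounded measurable real function $\kappa_0$ which equals $1$ on $[0,\frac12]$
and vanishes on $(1,\infty)$. For $0<\sigma\le\frac12$, let
\[
  \kappa_\sigma(x):=\min\{1,x/\sigma\}\,\kappa_0(x).
\]
This is the cutoff of \cite{ch}, in the whole range of $\sigma$ for which it is
defined there. We also allow $\sigma=0$, which means no infrared regularization.
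Let $\varepsilon(k,\pm)$ be real polarization vectors which form an orthonormal
basis together with $k/|k|$, and put
\[
  G(K):=\kappa_\sigma(|k|)\,|k|^{-1/2}\,\varepsilon(K).
\]
The vector potential and the magnetic field are
\[
  A=\int dK\,G(K)\big(a(K)+a^*(K)\big),\qquad
  B=\int dK\,i\,k\wedge G(K)\big(a(K)-a^*(K)\big).
\]
With $\tau$ the vector of Pauli matrices, the \emph{fiber Hamiltonian} is
\begin{equation}\label{eq:H}
  H(p,\sigma):=\tfrac12(p-Y)^2+\g\,\tau\cdot B+H_f,\qquad Y:=P_f+\g A,
\end{equation}
and $E(p,\sigma):=\inf\spec H(p,\sigma)$. The sign of the term $\tau\cdot B$
depends on conventions, and plays no role.

We use the standard field estimates. Let $\|f\|_*:=\|(1+|k|^{-1})^{1/2}f\|$, and
let $a^\sharp$ stand for $a$ or $a^*$. For $f,g$ supported in $|k|\le1$,
\begin{equation}\label{eq:field}
\begin{gathered}
  \|a(f)\phi\|\le\|f\|_*\|H_f^{1/2}\phi\|,\qquad
  \|a^*(f)\phi\|\le\|f\|_*\|(1+H_f)^{1/2}\phi\|,\\
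  \|a^\sharp(f)a^\sharp(g)\phi\|\le C\|f\|_*\|g\|_*\|(1+H_f)\phi\|.
\end{gathered}
\end{equation}
Note that $k\cdot G=0$ and that, uniformly in $\sigma$,
\begin{equation}\label{eq:G}
  \|G\|_*\le C,\qquad \int_{|k|<r}dK\,|G(K)|^2\le Cr^2 .
\end{equation}

\section{Main Theorem}

\begin{theorem}\label{thm:main}
There are constants $\alpha_0,c_0,c_1>0$ such that the following hold for all
$0<\alpha<\alpha_0$, $|p|<\frac13$ and $0\le\sigma\le\frac12$.
\begin{itemize}
\item[\underline{A.}]
If $\sigma>0$, then $E(p,\sigma)$ is an eigenvalue of $H(p,\sigma)$ of multiplicity
exactly two, and it is the infimum of the essential spectrum.

\item[\underline{B.}]
The function $E(\,\cdot\,,\sigma)$ is radial and of class $C^2$. In every direction
$n$, and in particular in the radial one,
\begin{equation}\label{eq:B1}
  1-c_0\alpha<\partial_n^2E(p,\sigma)<1-c_1\alpha .
\end{equation}
Moreover, $|E(0,\sigma)-\frac\alpha2\bra\Omega,A^2\Omega\ket|<c_0\alpha$, and
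\begin{equation}\label{eq:B2}
\begin{aligned}
  |\nabla_pE(p,\sigma)-p|&\le c_0\alpha|p|,\\
  \big|E(p,\sigma)-E(0,\sigma)-\tfrac12p^2\big|&\le\tfrac12c_0\alpha\,p^2,
\end{aligned}
\end{equation}
with strict inequalities if $p\ne0$.

\item[\underline{C.}]
The renormalized mass \eqref{eq:mren} satisfies
$1+c_1\alpha<\mren(p,\sigma)<1+c_0\alpha$.

\item[\underline{D.}]
The function $\mren$ is jointly continuous on $\{|p|<\frac13\}\times[0,\frac12]$.
In particular, $\mren(p):=\lim_{\sigma\searrow0}\mren(p,\sigma)$ exists for every
$p$, and
\[
  \lim_{p\to0}\mren(p)=\mren(0)
  =\lim_{\sigma\searrow0}\lim_{p\to0}\mren(p,\sigma).
\]
\end{itemize}
\end{theorem}

\subsection{Remarks}\

{\em(1)} This is Theorem 3.1 of \cite{ch}, with one necessary correction. In the
arXiv version of \cite{ch}, the second line of \eqref{eq:B2} has
$\frac\alpha2\bra\Omega,A^2\Omega\ket$ in place of $E(0,\sigma)$, and both lines
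are strict also at $p=0$. Strictness at $p=0$ is impossible. Furthermore,
$\frac\alpha2\bra\Omega,A^2\Omega\ket$ is the expectation of $H(0,\sigma)$ in
$\C^2\otimes\Omega$, and this space contains no eigenvector. Hence
$E(0,\sigma)<\frac\alpha2\bra\Omega,A^2\Omega\ket$, and by continuity the printed
inequality fails for all small $p$.

{\em(2)} Two statements are stronger than in \cite{ch}. There, the lower bound in
\underline{C.} is $1$, and for $p\neq0$ the limit in \underline{D.} is taken along
a sequence. For the model of \cite{frpi}, the full limit is obtained in that paper.

{\em(3)} The factor $x/\sigma$ in $\kappa_\sigma$ may be replaced by
$(x/\sigma)^\beta$ for a fixed $\beta>0$. The constants then depend on $\beta$, and
$r/\sigma$ becomes $(r/\sigma)^\beta$ in Section~\ref{ssec:ground}. Nothing else
changes.

\section{Photon mass and symmetries}\label{sec:prelim}

\subsection{The massive Hamiltonians}
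We fix $\sigma\in[0,\frac12]$ and drop it from the notation. For
$0\le\mu\le\frac1{16}$ and $r>0$, let $\omega_\mu(k):=\max\{|k|,\mu\}$ and
\[
  H_{f,\mu}:=\int dK\,\omega_\mu(k)\,a^*(K)a(K),\qquad
  N_r:=\int_{|k|<r}dK\,a^*(K)a(K).
\]
Let $H_\mu(p)$ be the operator \eqref{eq:H} with $H_f$ replaced by $H_{f,\mu}$, and
let $E_\mu(p):=\inf\spec H_\mu(p)$. Thus $H_0(p)=H(p,\sigma)$.

Let $\DD_\mu$ be the domain of $T_\mu:=1+P_f^2+H_{f,\mu}$, with the norm
$\|T_\mu\cdot\|$. Let $\core$ be the space of vectors with finitely many non-zero
Fock components, each of compact support. By \eqref{eq:field}, the operators $Y$
and $B$ are $T_\mu^{1/2}$-bounded, and $A\cdot P_f=P_f\cdot A$ and $A^2$ are
$T_\mu$-bounded, uniformly in $\mu$ and $\sigma$. By the Kato--Rellich theorem,
$H_\mu(p)$ is self-adjoint on $\DD_\mu$, with core $\core$. For $|p|\le1$,
\begin{equation}\label{eq:graph}
  H_\mu(p)\le CT_\mu,\qquad
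  \|T_\mu\phi\|\le C\big(\|H_\mu(p)\phi\|+\|\phi\|\big).
\end{equation}
The dependence on $p$ and $\mu$ is described by
\begin{gather}
  H_\mu(p+q)=H_\mu(p)+q\cdot(p-Y)+\tfrac12q^2,\label{eq:shift}\\
  0\le H_r(p)-H_\mu(p)\le(r-\mu)N_r\qquad(\mu\le r).\label{eq:mono}
\end{gather}
From now on $|p|<\frac12$. We write $H=H_\mu(p)$ and $E=E_\mu(p)$ when the
parameters are clear.

\begin{lemma}\label{lem:apriori}
We have $|E-\frac12p^2|\le C\alpha$ and
\begin{equation}\label{eq:apriori}
  \tfrac12Y^2+\tfrac14H_{f,\mu}\le H-E+C\alpha .
\end{equation}
Moreover, for $|k|\le\frac18$,
\begin{equation}\label{eq:L}
  L(k):=H_\mu(p-k)+\omega_\mu(k)-E\ \ge\ \tfrac14\big(H-E+\omega_\mu(k)\big).
\end{equation}
\end{lemma}

\begin{proof}
Testing with the vacuum gives $E\le\frac12p^2+C\alpha$. We have
$p\cdot P_f\le\frac12H_f$, and \eqref{eq:field} gives
$\g\,(p\cdot A-\tau\cdot B)\le\frac14H_f+C\alpha$. Expanding the square in
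\eqref{eq:H}, we find
\[
  H\ge\tfrac12p^2+\tfrac12Y^2+\tfrac14H_{f,\mu}-C\alpha .
\]
This proves the first two claims. Next, by \eqref{eq:apriori},
\[
  -k\cdot Y\le|k|\big(\tfrac18+2Y^2\big)\le|k|\big(\tfrac18+4(H-E)+C\alpha\big).
\]
Hence \eqref{eq:shift} yields
$L(k)\ge(1-4|k|)(H-E)+\omega_\mu(k)-(\frac58+C\alpha)|k|$, and \eqref{eq:L}
follows.
\end{proof}

\subsection{Rotations and Kramers degeneracy}\label{ssec:sym}
Since $\kappa_\sigma$ and $\omega_\mu$ are radial, a joint rotation of the spin and
of the transverse photon field maps $H_\mu(p)$ unitarily to the Hamiltonian at the
rotated momentum (see \cite[Section 1]{hisp}). Hence $E_\mu$ is radial.

Let $\vartheta$ be complex conjugation of spinors and photon wave functions,
followed by $\tau_2$. It is antiunitary and $\vartheta^2=-1$, so
$\vartheta\psi\perp\psi$ for all $\psi$. It commutes with $Y$, $H_{f,\mu}$ and
$N_r$, and it anticommutes with $\tau$ and $B$. Thus it commutes with $H$, and
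\emph{no eigenvalue of $H$ is simple}. Let $\mu>0$, and let $\Pi$ project onto a
two-dimensional eigenspace of $H$. The same argument, applied on $\Ran\Pi$, shows
that $\Pi N_r\Pi$ is a multiple of $\Pi$.

\subsection{The pull-through formula}
For $\phi\in\DD_\mu$, the vector $a(K)\phi$ is defined for almost every $K$, and
$\bra\phi,N_r\phi\ket=\int_{|k|<r}dK\,\|a(K)\phi\|^2$. Let
\[
  J(K):=G(K)\cdot(p-Y)+i\tau\cdot(k\wedge G(K)).
\]
By \eqref{eq:apriori}, $\|J(K)\phi\|\le C|G(K)|\,\|\phi\|$ if $\phi$ lies in the
spectral subspace $H-E\le1$.

\begin{lemma}\label{lem:pull}
If $\phi$ and $H\phi$ belong to $\DD_\mu$, then for almost every $K$ we have
$a(K)\phi\in\DD_\mu$ and
\begin{equation}\label{eq:pull}
  L(k)\,a(K)\phi=a(K)(H-E)\phi+\g\,J(K)\phi .
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi\in\core$, and let $g$ be bounded with compact support. The commutation
relations and $k\cdot G=0$ give
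\begin{equation}\label{eq:comm}
  (H-E)a^*(g)\xi=\int dK\,g(K)\big(a^*(K)L(k)-\g\,J(K)^*\big)\xi .
\end{equation}
Pair this with $\phi$, and vary $g$ among functions supported away from $k=0$. For
almost every $K$, we obtain
\[
  \bra L(k)\xi,a(K)\phi\ket=\bra\xi,\,a(K)(H-E)\phi+\g\,J(K)\phi\ket .
\]
The null set can be chosen the same for all $\xi$ in a countable subset of $\core$
which is dense in $\DD_\mu$. Since $L(k)$ is self-adjoint on $\DD_\mu$, the claim
follows.
\end{proof}

\subsection{Organization of the proof}
\begin{itemize}
\item In Section~\ref{sec:gap}, we show that $H_\mu(p)$ has a gap $\mu/8$ above a
doubly degenerate ground state energy.
\item In Section~\ref{sec:flow}, we derive the flow equation for $E_\mu$ and state
the two technical results. Theorem~\ref{thm:step} is an estimate at one scale, and
Theorem~\ref{thm:ind} is its iteration. They are proved in
Sections~\ref{sec:step} and~\ref{sec:ind}.
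\item In Section~\ref{sec:main}, we let $\mu\searrow0$ and prove parts
\underline{A.}--\underline{C.}\ of Theorem~\ref{thm:main}.
\item In Section~\ref{sec:limit}, we prove part \underline{D.}
\end{itemize}

\section{The spectral gap}\label{sec:gap}

\subsection{Existence of the gap}
Let $\Pi_\mu=\Pi_\mu(p)$ be the spectral projection of $H_\mu(p)-E_\mu(p)$ for the
interval $[0,\mu/8]$. In this section, $0<\mu\le\frac1{16}$.

\begin{lemma}\label{lem:number}
We have $\bra\phi,N_{2\mu}\phi\ket\le C\alpha\|\phi\|^2$ for all
$\phi\in\Ran\Pi_\mu$.
\end{lemma}

\begin{proof}
The number $M:=\|N_{2\mu}^{1/2}\Pi_\mu\|$ is finite, because
$\mu N_{2\mu}\le H_{f,\mu}$. Let $\phi\in\Ran\Pi_\mu$ be normalized. Then
$(H-E)\phi$ lies in $\Ran\Pi_\mu$ and has norm at most $\mu/8$. For $|k|<2\mu$, we
have $\|L(k)^{-1}\|\le4/\mu$ by \eqref{eq:L}. Solve \eqref{eq:pull} for $a(K)\phi$,
take the $L^2$-norm over $|k|<2\mu$, and use \eqref{eq:G}. This gives
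\[
  M\le\frac4\mu\Big(\frac\mu8M+C\g\,\mu\Big).
\]
Hence $M\le C\g$.
\end{proof}

\begin{proposition}\label{prop:gap}
The number $E_\mu(p)$ is an eigenvalue of multiplicity two, and it is the only
point of the spectrum of $H_\mu(p)$ in $[E_\mu(p),E_\mu(p)+\mu/8]$.
\end{proposition}

\begin{proof}
Since $E_\mu$ belongs to the spectrum and no eigenvalue is simple, it suffices to
prove that $\rank\Pi_\mu\le2$.

Let first $\mu\ge\frac1{32}$. On vectors orthogonal to $\C^2\otimes\Omega$,
\eqref{eq:apriori} gives $H_\mu-E_\mu\ge\mu/4-C\alpha>\mu/8$. No non-zero vector of
$\Ran\Pi_\mu$ is therefore orthogonal to $\C^2\otimes\Omega$, and
$\rank\Pi_\mu\le2$.

Now let $\mu<\frac1{32}$, and let $\phi\in\Ran\Pi_\mu$ be normalized. By
\eqref{eq:mono} and Lemma~\ref{lem:number},
\[
  \bra\phi,(H_{2\mu}-E_{2\mu})\phi\ket
  \le\bra\phi,(H_\mu-E_\mu)\phi\ket+\mu\bra\phi,N_{2\mu}\phi\ket
  \le\frac\mu8+C\alpha\mu<\frac{2\mu}8 .
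\]
Hence $\Pi_{2\mu}\phi\ne0$, and so $\rank\Pi_\mu\le\rank\Pi_{2\mu}$. Finitely many
doublings of $\mu$ lead to the first case.
\end{proof}

\subsection{Perturbation theory in the momentum}\label{ssec:pert}
The operators $H_\mu(p)$ have a common domain and are polynomial in $p$. For such a
family, the Riesz projection of an isolated part of the spectrum has locally
constant rank, and is analytic in $p$ as a map from $\HH$ to $\DD_\mu$
\cite[Chapter VII, \S\S1--2]{ka}. By Proposition~\ref{prop:gap}, it follows that
$\Pi_\mu(p)$, $E_\mu(p)$ and the \emph{soft photon number}
\[
  \nu_\mu(p):=\tfrac12\Tr\big(N_\mu\Pi_\mu(p)\big)
\]
are real analytic for $|p|<\frac12$. By Section~\ref{ssec:sym}, $\nu_\mu(p)$ is the
expectation of $N_\mu$ in \emph{every} normalized ground state.

Fix $p$, a direction $n$, and a normalized ground state $\psi$ of $H_\mu(p)$. Write
$\Pi=\Pi_\mu(p)$, and put
\[
  u:=\nabla E_\mu(p),\qquad\Gamma:=p-Y-u .
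\]
We measure energies in units of $\mu$, and momenta in units of $\sqrt\mu$:
\[
  p_t:=p+t\sqrt\mu\,n,\qquad h_t:=\mu^{-1}\big(H_\mu(p_t)-E_\mu(p_t)\big).
\]
For small $t$, let $\psi_t$ be the unique ground state of $H_\mu(p_t)$ with
$\Pi\psi_t=\psi$. It is analytic in $t$, with values in $\DD_\mu$. We omit the
index $t$ when $t=0$, and dots denote derivatives at $t=0$. By \eqref{eq:shift},
\[
  \dot h=\mu^{-1/2}\,n\cdot\Gamma,\qquad\ddot h=1-\partial_n^2E_\mu(p).
\]
Differentiation of $h_t\psi_t=0$ and $\Pi\psi_t=\psi$ gives
\begin{equation}\label{eq:psidot}
  h\dot\psi=-\dot h\psi,\qquad
  h\ddot\psi=-2\dot h\dot\psi-\ddot h\psi,\qquad
  \Pi\dot\psi=\Pi\ddot\psi=0 .
\end{equation}
Since $n$ is arbitrary, the first equation implies $\Pi\Gamma\psi=0$. Thus
$u=p-\bra\psi,Y\psi\ket$ and $\Gamma\psi=-(1-\Pi)Y\psi$. By \eqref{eq:apriori},
\begin{equation}\label{eq:small}
  |u|\le1,\qquad\|n\cdot\Gamma\psi\|+\|H_f^{1/2}\psi\|\le C\g .
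\end{equation}
Let $R:=(H-E)^{-1}(1-\Pi)$. Pairing the second equation in \eqref{eq:psidot} with
$\psi$, we get
\begin{equation}\label{eq:second}
  1-\partial_n^2E_\mu(p)=\ddot h=-2\bra\psi,\dot h\dot\psi\ket
  =2\,\bra n\cdot\Gamma\psi,R\,n\cdot\Gamma\psi\ket .
\end{equation}
Since $\|R\|\le8/\mu$, this gives the crude bound
\begin{equation}\label{eq:crude}
  0\le1-\partial_n^2E_\mu(p)\le C\alpha/\mu .
\end{equation}

\section{The flow in the photon mass}\label{sec:flow}

\begin{lemma}\label{lem:flow}
For $0<\mu\le r\le\frac1{16}$ and $|p|<\frac12$,
\begin{equation}\label{eq:flow}
  0\le E_r(p)-E_\mu(p)=\int_\mu^r\nu_s(p)\,ds\le C\alpha(r-\mu).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a normalized ground state of $H_s(p)$. For $s\le s'\le2s$,
\eqref{eq:mono} and Lemma~\ref{lem:number} give
\[
  0\le E_{s'}-E_s\le(s'-s)\bra\psi,N_{2s}\psi\ket\le C\alpha(s'-s).
\]
Hence $s\mapsto E_s$ is increasing and Lipschitz, with constant $C\alpha$. The
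function $s'\mapsto\bra\psi,H_{s'}\psi\ket$ lies above $E_{s'}$ and touches it at
$s'=s$. Up to a constant, it equals $\int dK\,\omega_{s'}(k)\|a(K)\psi\|^2$. By
dominated convergence, its derivative at $s'=s$ is $\nu_s$. Therefore
$\partial_sE_s=\nu_s$ wherever the left side exists.
\end{proof}

The following estimate is the core of the paper.

\begin{theorem}\label{thm:step}
Let $0<\mu\le\frac1{64}$ and $|p|+\sqrt\mu<\frac12$. Assume that $E_{4\mu}$ is
convex on the closed ball of radius $\sqrt\mu$ about $p$. Then, for every $n$,
\[
  |\partial_n^2\nu_\mu(p)|\le C\alpha\,\mu^{-1/2}.
\]
\end{theorem}

Its hypothesis is reproduced by the flow, on slightly smaller balls. Let
\[
  \mu_0:=\tfrac1{144},\qquad U_\mu:=\big\{\,p:\ |p|<\tfrac13+\sqrt\mu\,\big\}.
\]

\begin{theorem}\label{thm:ind}
For $0<\mu\le r\le\mu_0$, $p\in U_\mu$, and every $n$,
\begin{equation}\label{eq:ind}
  |\partial_n^2E_r(p)-\partial_n^2E_\mu(p)|\le C\alpha\sqrt r,\qquad
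  |\partial_n^2E_\mu(p)-1|\le C\alpha .
\end{equation}
\end{theorem}

\section{Proof of Theorem \ref{thm:step}}\label{sec:step}

We use the notation of Section~\ref{ssec:pert}, and the norms
\[
  \|\phi\|_\pm:=\|(1+h)^{\pm1/2}\phi\|,\qquad
  \|X\|_{+-}:=\|(1+h)^{-1/2}X(1+h)^{-1/2}\| .
\]
Thus $\|X\phi\|_-\le\|X\|_{+-}\|\phi\|_+$ and
$\|\phi\|_-\le\|\phi\|\le\|\phi\|_+$. If $X$ is bounded, then
$\|X\|_{+-}\le\|X\|$.

\subsection{Convexity controls the velocity}
Let $w:=\nabla E_{4\mu}(p)$ and $|q|=\sqrt\mu$. By \eqref{eq:flow} and convexity,
\[
  H_\mu(p+q)\ge E_\mu(p+q)\ge E_{4\mu}(p+q)-\tfrac\mu2
  \ge E_\mu(p)+q\cdot w-\tfrac\mu2 .
\]
Insert \eqref{eq:shift} on the left. Since $q$ may be replaced by $-q$, we obtain
\[
  \pm\,q\cdot(p-Y-w)\le\mu(1+h).
\]
The expectation of this inequality in $\psi$ gives $|q\cdot(u-w)|\le\mu$. Hence
$\pm q\cdot\Gamma\le2\mu(1+h)$. As $q\cdot\Gamma$ is symmetric, this means that
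\begin{equation}\label{eq:velocity}
  \|v\cdot\Gamma\|_{+-}\le2\sqrt\mu\,|v|\qquad\text{for all }v\in\R^3 .
\end{equation}

\subsection{Derivatives of the ground state}
By \eqref{eq:velocity}, $\|\dot h\|_{+-}\le2$. By Proposition~\ref{prop:gap},
$\|\phi\|_+\le9\|h\phi\|_-$ if $\Pi\phi=0$. Since $\|\psi\|_+=1$, the first
equation in \eqref{eq:psidot} bounds $\|\dot\psi\|_+$. Then \eqref{eq:second}
bounds the number $\ddot h$, and the second equation in \eqref{eq:psidot} bounds
$\|\ddot\psi\|_+$. Altogether,
\begin{equation}\label{eq:psibounds}
  \|\dot h\|_{+-}+|\ddot h|+\|\dot\psi\|_++\|\ddot\psi\|_+\le C .
\end{equation}

\subsection{The soft photon cloud}\label{ssec:soft}
Let $|k|<\mu$, so that $\omega_\mu(k)=\mu$. Put
\[
  \Gamma_t:=p_t-Y-u=\Gamma+t\sqrt\mu\,n,\qquad d:=\mu-k\cdot u+\tfrac12k^2 .
\]
By \eqref{eq:shift}, the operator $L(k)$ at momentum $p_t$ is
\[
  L_t=\mu h_t+d-k\cdot\Gamma_t .
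\]
By \eqref{eq:L}, $L\ge\frac\mu4(1+h)$. In particular,
$d=\bra\psi,L\psi\ket\ge\mu/4$. We define
\[
  f(K):=\frac{G(K)\cdot u}{d},\qquad b_t(K):=\big(a(K)-\g\,f(K)\big)\psi_t .
\]
The function $f$ is real, it does \emph{not} depend on $t$, and
$|f|\le4|G|/\mu$. Lemma~\ref{lem:pull} and $h_t\psi_t=0$ give
\begin{align*}
  L_t\,a(K)\psi_t
  &=\g\,\big(G\cdot u+G\cdot\Gamma_t+i\tau\cdot(k\wedge G)\big)\psi_t,\\
  L_t\,f\psi_t&=\big(G\cdot u-f\,k\cdot\Gamma_t\big)\psi_t .
\end{align*}
The terms $G\cdot u$ cancel in the difference, and we are left with
\begin{equation}\label{eq:b}
  L_tb_t=\g\,S_t\psi_t,\qquad
  S_t:=(G+fk)\cdot\Gamma_t+i\tau\cdot(k\wedge G).
\end{equation}
We may therefore take $b_t(K)=\g\,L_t^{-1}S_t\psi_t$ for every $K$. At fixed $\mu$,
this is smooth in $t$ near $0$, and each derivative is $O(|G(K)|)$ uniformly in
$K$. This justifies differentiating \eqref{eq:b}, and the integral
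\eqref{eq:nu} below.

We have $|G+fk|\le5|G|$, $\dot L=\mu\dot h-\sqrt\mu\,k\cdot n$ and
$\ddot L=\mu\ddot h$. Hence \eqref{eq:velocity} and \eqref{eq:psibounds} imply
\[
  \|S\|_{+-}+\|\dot S\|_{+-}\le C\sqrt\mu\,|G|,\qquad\ddot S=0,\qquad
  \|\dot L\|_{+-}+\|\ddot L\|_{+-}\le C\mu .
\]
Moreover, $L\ge\frac\mu4(1+h)$ implies $\|\phi\|_+\le\frac4\mu\|L\phi\|_-$. We
apply this, in turn, to the three equations
\begin{align*}
  Lb&=\g\,S\psi,\\
  L\dot b&=\g\,(\dot S\psi+S\dot\psi)-\dot Lb,\\
  L\ddot b&=\g\,(2\dot S\dot\psi+S\ddot\psi)-2\dot L\dot b-\ddot Lb .
\end{align*}
The result is
\begin{equation}\label{eq:bbounds}
  \|b\|_++\|\dot b\|_++\|\ddot b\|_+\le C\g\,\mu^{-1/2}|G| .
\end{equation}

\subsection{Conclusion of the proof}
Inserting $a(K)\psi_t=\g f\psi_t+b_t$ into the expectation of $N_\mu$, we find
\begin{equation}\label{eq:nu}
  \nu_\mu(p_t)=\alpha\int_{|k|<\mu}dK\,f^2
  +\frac1{\|\psi_t\|^2}\int_{|k|<\mu}dK\,
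  \Big(2\g\,f\,{\rm Re}\bra\psi_t,b_t\ket+\|b_t\|^2\Big).
\end{equation}
The first term is independent of $t$. Differentiate twice at $t=0$, and use
\eqref{eq:psibounds}, \eqref{eq:bbounds}, $|f|\le4|G|/\mu$ and \eqref{eq:G}. This
gives
\[
  \mu\,|\partial_n^2\nu_\mu(p)|
  \le C\alpha\big(\mu^{-3/2}+\mu^{-1}\big)\int_{|k|<\mu}dK\,|G|^2
  \le C\alpha\sqrt\mu ,
\]
which is the assertion of Theorem~\ref{thm:step}. \qed

\section{Proof of Theorem \ref{thm:ind}}\label{sec:ind}

Let $\mathbf{Conv}[j]$ be the statement that $E_\mu$ is convex on $U_\mu$ for all
$\mu\in[4^{-j}\mu_0,4\mu_0]$. We prove it for all $j\ge0$, and obtain
\eqref{eq:ind} along the way.

\subsection{Base case}
We have $U_{4\mu_0}=\{|p|<\frac12\}$. Thus $\mathbf{Conv}[0]$ follows from
\eqref{eq:crude}, for small $\alpha$.

\subsection{Induction step}
Assume $\mathbf{Conv}[j]$, and let $4^{-j-1}\mu_0\le\mu\le r\le\mu_0$. If
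$p\in U_\mu$ and $s\in[\mu,r]$, then the closed ball of radius $\sqrt s$ about $p$
lies in $U_{4s}$, where $E_{4s}$ is convex. By Theorem~\ref{thm:step},
$|\partial_n^2\nu_s|\le C\alpha s^{-1/2}$ throughout $U_\mu$. Taking second
difference quotients in \eqref{eq:flow}, we conclude that
\[
  |\partial_n^2E_r-\partial_n^2E_\mu|\le C\alpha\int_\mu^r s^{-1/2}ds
  \le2C\alpha\sqrt r\qquad\text{on }U_\mu .
\]
Now choose $r=\mu_0$, and apply \eqref{eq:crude} to $E_{\mu_0}$. This gives
$|\partial_n^2E_\mu-1|\le C'\alpha$ on $U_\mu$, where $C'$ does not depend on $j$.
For $\alpha<1/C'$, the function $E_\mu$ is therefore convex on $U_\mu$. This proves
$\mathbf{Conv}[j+1]$, and the induction is complete. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

From now on $|p|<\frac13$. We have $H_\mu\ge H_0$, and
$\bra\xi,H_\mu\xi\ket\to\bra\xi,H_0\xi\ket$ for $\xi$ in the core $\core$. Hence
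$E_\mu(p)\searrow E(p,\sigma)$ as $\mu\searrow0$. The convergence is uniform in $p$
by \eqref{eq:flow}.

\subsection{Construction of the ground state}\label{ssec:ground}
Let $\sigma>0$, and let $\Pi_0$ be the projection onto the kernel of $H_0-E_0$.
Let $0\le\mu<r\le\frac1{16}$, and let $\psi\in\Ran\Pi_\mu$ be normalized. By
\eqref{eq:L} and \eqref{eq:pull}, $\|a(K)\psi\|\le C\g\,|G|/|k|$ for $|k|<r$. Since
$|G|\le|k|^{1/2}/\sigma$ there,
\[
  \bra\psi,N_r\psi\ket\le C\alpha\,(r/\sigma)^2 .
\]
In particular, $\psi$ lies in the form domain of $H_r$, also when $\mu=0$. By
Proposition~\ref{prop:gap} and \eqref{eq:mono},
\[
  \tfrac r8\|(1-\Pi_r)\psi\|^2\le\bra\psi,(H_r-E_r)\psi\ket
  \le\bra\psi,(H_r-H_\mu)\psi\ket\le r\bra\psi,N_r\psi\ket .
\]
We conclude that
\begin{equation}\label{eq:proj}
  \|(1-\Pi_r)\Pi_\mu\|\le C\g\;r/\sigma .
\end{equation}

Take first $\mu=0$, and $r$ so small that the right side is less than $1$. Then
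$\Pi_r$ is injective on $\Ran\Pi_0$, so $\rank\Pi_0\le2$.

For $\mu>0$, both projections in \eqref{eq:proj} have rank two, so
\[
  \Tr(\Pi_r-\Pi_\mu)^2=2\Tr\big(\Pi_\mu(1-\Pi_r)\big)\le C\alpha\,(r/\sigma)^2 .
\]
Thus $\Pi_\mu$ converges in norm, as $\mu\searrow0$, to a projection of rank two.
If $\phi$ is in its range, then $\Pi_\mu\phi\to\phi$ and
\[
  \|(H_0-E_0)^{1/2}\Pi_\mu\phi\|^2\le(E_\mu-E_0)\|\phi\|^2\to0 .
\]
Since $(H_0-E_0)^{1/2}$ is closed, $\phi\in\Ran\Pi_0$. Hence $\rank\Pi_0=2$.

It remains to locate the essential spectrum. Let $\xi\in\core$ be normalized, let
$g_j$ be the $L^2$-normalized characteristic function of $\{|k|<1/j\}$, and put
$\xi_j:=a^*(g_j)\xi$. Since $g_j\to0$ weakly, we have $\xi_j\to0$ weakly, and
$\bra\xi_j,a^*(g_j)\eta\ket\to\bra\xi,\eta\ket$ for every $\eta\in\core$. In
particular, $\|\xi_j\|\to1$. By \eqref{eq:comm}, \eqref{eq:shift} and \eqref{eq:G},
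$\|H_0\xi_j-a^*(g_j)H_0\xi\|\to0$. As $H_0\xi\in\core$, it follows that
$\bra\xi_j,H_0\xi_j\ket\to\bra\xi,H_0\xi\ket$. The infimum of the essential
spectrum is therefore at most $\bra\xi,H_0\xi\ket$. Minimizing over $\xi$, we see
that it equals $E_0$. This proves \underline{A.}

\subsection{Bounds on the renormalized mass}
Let $\sigma\ge0$. By Theorem~\ref{thm:ind}, the Hessians of $E_\mu$ converge
uniformly on $\{|p|<\frac13\}$. By rotation invariance, $\nabla E_\mu(0)=0$, so the
gradients converge uniformly as well. Hence $E(\,\cdot\,,\sigma)$ is of class
$C^2$, and for $0<\mu\le\mu_0$,
\begin{equation}\label{eq:limit}
  |\partial_n^2E(p,\sigma)-\partial_n^2E_\mu(p)|\le C\alpha\sqrt\mu,\qquad
  |\partial_n^2E(p,\sigma)-1|\le C\alpha .
\end{equation}
The upper bound in \eqref{eq:B1} comes from photons of momentum of order one.

\begin{lemma}\label{lem:strict}
For $0<\mu\le\frac1{16}$, we have $1-\partial_n^2E_\mu(p)\ge c\alpha$.
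\end{lemma}

\begin{proof}
For $0<\delta<\frac18$, let $g$ be the restriction of $n\cdot G$ to the set
\[
  \big\{\,\tfrac14<|k|<\tfrac12,\ |n\cdot k|<\delta\,\big\},
\]
normalized in $L^2$. This set has measure at least $c\delta$. On it,
$\kappa_\sigma\ge\frac12$ and $\sum_\lambda(n\cdot\varepsilon)^2\ge\frac34$. Hence
$\bra g,n\cdot G\ket\ge c\sqrt\delta$.

With $\psi$ and $\Gamma$ as in Section~\ref{ssec:pert}, let $\chi:=a^*(g)\psi$.
Commuting $a(g)$ through $n\cdot\Gamma$, we get
\[
  \bra\chi,n\cdot\Gamma\psi\ket=-\g\,\bra g,n\cdot G\ket
  -\bra\psi,a((n\cdot k)g)\psi\ket+\bra n\cdot\Gamma\psi,a(g)\psi\ket .
\]
By \eqref{eq:field} and \eqref{eq:small}, the last two terms are bounded by
$C\delta\g$ and $C\alpha$. Fixing $\delta$ small, and then taking $\alpha$ small,
we obtain $|\bra\chi,n\cdot\Gamma\psi\ket|\ge c\g$.

Adding a photon with $|k|<\frac12$ increases the multiplication operator $T_\mu$ by
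at most a constant factor. Hence \eqref{eq:field} and \eqref{eq:graph} give
$\|T_\mu^{1/2}\chi\|\le C\|T_\mu\psi\|\le C$, and so $\bra\chi,(H-E)\chi\ket\le C$.
Since $\Pi\Gamma\psi=0$, the Schwarz inequality and \eqref{eq:second} yield
\[
  c\alpha\le|\bra\chi,n\cdot\Gamma\psi\ket|^2
  \le\bra\chi,(H-E)\chi\ket\,\bra n\cdot\Gamma\psi,R\,n\cdot\Gamma\psi\ket
  \le C\big(1-\partial_n^2E_\mu(p)\big).\qedhere
\]
\end{proof}

Lemma~\ref{lem:strict} and \eqref{eq:limit} prove \eqref{eq:B1}. Integrating the
Hessian along the segment from $0$ to $p$ gives \eqref{eq:B2}. Both $E(0,\sigma)$
and $\frac\alpha2\bra\Omega,A^2\Omega\ket$ are $O(\alpha)$, by
Lemma~\ref{lem:apriori} and \eqref{eq:G}. This proves \underline{B.} Taking
reciprocals in \eqref{eq:B1}, and enlarging $c_0$, we obtain \underline{C.}

\section{Existence of the renormalized mass}\label{sec:limit}

We now vary $\sigma$, keeping $\mu\in(0,\mu_0]$ and $n$ fixed. By dominated
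convergence, $G$ is continuous in $\sigma\in[0,\frac12]$ for the norm
$\|\cdot\|_*$. By \eqref{eq:field}, $Y$ and $H_\mu(p)$ are therefore norm
continuous in $(p,\sigma)$, as operators from $\DD_\mu$ to $\HH$. The resolvent of
$H_\mu(p)$ is then norm continuous as an operator from $\HH$ to $\DD_\mu$. Because
of the gap $\mu/8$, the energy $E_\mu$ and the operators $\Pi_\mu$ and $R$ are
continuous too, the latter two in the same norm. Summing \eqref{eq:second} over an
orthonormal basis of ground states gives
\[
  1-\partial_n^2E_\mu(p)
  =\Tr\big[(n\cdot Y\,\Pi_\mu)^*\,R\,(n\cdot Y\,\Pi_\mu)\big].
\]
Thus $\partial_n^2E_\mu$ is jointly continuous in $(p,\sigma)$.

By \eqref{eq:limit}, $\partial_n^2E(p,\sigma)$ is a uniform limit of these
functions on $\{|p|<\frac13\}\times[0,\frac12]$, and hence is jointly continuous.
Since $E$ is radial,
\[
  \mren(p,\sigma)^{-1}=(\partial_n^2E)(|p|n,\sigma),
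\]
and by \eqref{eq:B1} this is bounded away from zero. This proves \underline{D.},
and completes the proof of Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{abha} A. Abdesselam, D. Hasler,
\emph{Analyticity of the ground state energy for massless Nelson models},
Comm. Math. Phys. \textbf{310} (2012); arXiv:1008.4628.

\bibitem{bcfs} V. Bach, T. Chen, J. Fr\"ohlich, I.\,M. Sigal,
\emph{The renormalized electron mass in non-relativistic quantum electrodynamics},
J. Funct. Anal. \textbf{243} (2007), 426--535.

\bibitem{bako} V. Bach, M. K\"onenberg,
\emph{Construction of the ground state in nonrelativistic QED by continuous flows},
J. Differential Equations \textbf{231} (2006).

\bibitem{ch} T. Chen,
\emph{Infrared renormalization in non-relativistic QED and scaling criticality},
J. Funct. Anal. \textbf{254} (2008); arXiv:math-ph/0601010.

\bibitem{chfr} T. Chen, J. Fr\"ohlich,
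\emph{Coherent infrared representations in non-relativistic QED},
arXiv:math-ph/0601009.

\bibitem{cfp} T. Chen, J. Fr\"ohlich, A. Pizzo,
\emph{Infraparticle scattering states in non-relativistic QED: II. Mass shell
properties}, J. Math. Phys. \textbf{50} (2009), 012103.

\bibitem{fr} J. Fr\"ohlich,
\emph{On the infrared problem in a model of scalar electrons and massless, scalar
bosons}, Ann. Inst. H. Poincar\'e Sect. A \textbf{19} (1973), 1--103.

\bibitem{fgs} J. Fr\"ohlich, M. Griesemer, B. Schlein,
\emph{Asymptotic completeness for Compton scattering},
Comm. Math. Phys. \textbf{252} (2004); arXiv:math-ph/0111032.

\bibitem{frpi} J. Fr\"ohlich, A. Pizzo,
\emph{Renormalized electron mass in nonrelativistic QED},
Comm. Math. Phys. \textbf{294} (2010); arXiv:0908.1858.

\bibitem{fu} S. Futakuchi,
\emph{The effective mass of the Pauli--Fierz electron: a cutoff-independent lower
bound and the breakdown of mass renormalization}, arXiv:2610.34125.

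\bibitem{hhs} D. Hasler, B. Hinrichs, O. Siebert,
\emph{Non-Fock ground states in the translation-invariant Nelson model revisited
non-perturbatively}, arXiv:2302.06998.

\bibitem{hasi} D. Hasler, O. Siebert,
\emph{Ground states for infrared renormalized translation-invariant
non-relativistic QED}, arXiv:2207.09559.

\bibitem{hisp} F. Hiroshima, H. Spohn,
\emph{Ground state degeneracy of the Pauli--Fierz Hamiltonian with spin},
Adv. Theor. Math. Phys. \textbf{5} (2001); arXiv:math-ph/0205018.

\bibitem{ka} T. Kato,
\emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{koma} M. K\"onenberg, O. Matte,
\emph{The mass shell in the semi-relativistic Pauli--Fierz model},
Ann. Henri Poincar\'e \textbf{15} (2014); arXiv:1204.5123.

\bibitem{lms} M. Loss, T. Miyao, H. Spohn,
\emph{Kramers degeneracy theorem in nonrelativistic QED},
Lett. Math. Phys. \textbf{89} (2009); arXiv:0809.4471.

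\bibitem{pi} A. Pizzo,
\emph{One-particle (improper) states in Nelson's massless model},
Ann. Henri Poincar\'e \textbf{4} (2003), 439--486.

\end{thebibliography}

\end{document}
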